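# Absence of bound complexes in electron–hole bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ electrons and $M$ holes on two parallel planes, interacting through Coulomb forces. We prove that once the distance between the planes exceeds a universal multiple of the exciton Bohr radius, the ground state energy is exactly $\min\{N,M\}$ times the energy of one exciton. This holds for all particle numbers, all masses and any number of spin or valley states. In particular there are no trions, biexcitons or larger complexes, and there is no self-bound liquid. In the same regime we derive the energy formula of the dilute two-dimensional Bose gas from the fermionic Coulomb Hamiltonian. The main tool is a sharp electrostatic inequality.

## 1. Introduction and main results

An electron and a hole confined to two parallel layers form an indirect exciton. Since the work of Keldysh and Kozlov [10] and of Lozovik and Yudson [13], a dilute system of such pairs has been described as a repulsive Bose gas. This description presupposes that excitons bind neither to each other nor to additional carriers. Two distant excitons repel like parallel dipoles, but correlations produce an attraction at short range, and binding does occur when the layers are close. The standard model is

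$$
H_{N,M}=-\sum_{i=1}^N\frac{\Delta_{x_i}}{2m_1}-\sum_{j=1}^M\frac{\Delta_{y_j}}{2m_2}+V_d ,\tag{1.1}
$$

$$
V_d=\sum_{i<i'}\frac1{|x_i-x_{i'}|}+\sum_{j<j'}\frac1{|y_j-y_{j'}|}-\sum_{i,j}\frac1{\sqrt{|x_i-y_j|^2+d^2}},
$$

where $x_i,y_j\in\mathbb R^2$ and $d>0$ is the distance between the layers. We ask whether there is a distance, independent of $N$ and $M$, beyond which the exciton is the only stable bound state.

For $N=M=2$, Meyertholen and Fogler [14] gave an analytic argument that there is no biexciton at large $d$. One of its inputs is a numerical minimization of the classical energy. For the trion, Monte Carlo calculations locate a critical distance for some mass ratios and give only lower bounds for others [20], while an approximate theory predicts binding at every distance [2]. Larger clusters have recently been studied numerically [18]. For the bulk system there are variational calculations [12], and a liquid with energy below that of the exciton has been predicted at large $d$ when there are many valleys [1]. The Onsager bound $V_d\ge-(N+M)/2d$, cf. [15], contradicts the energy found in [1] when $d$ is large. It cannot decide the question, however, because it misses the zero-point energy of the excitons.

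We know of no rigorous determination of the ground state energy of (1.1) for general $N$ and $M$. The closest mathematical results concern other models. Frank, Lieb, Seiringer and Thomas [7] proved that polarons with a sufficiently strong repulsion do not bind, uniformly in their number. Cornean, Kovařík and Pedersen [3] proved that a highly charged impurity and an exciton have no three-body bound state.

### 1.1. Notation

The letters $c,C$ denote positive numerical constants, and $f\lesssim g$ means $f\le Cg$. A radial function and its profile are denoted by the same letter.

Electrons and holes are fermions, each species having an arbitrary finite number of internal states. The operator (1.1) is defined by its quadratic form on $H^1$. Our lower bounds make no use of the statistics. We set

$$
E(N,M)=\inf\sigma(H_{N,M}),\qquad E_{\rm ex}=E(1,1)<0,\qquad \mu=\frac{m_1m_2}{m_1+m_2}.
$$

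The exciton Bohr radius is $1/\mu$.

### 1.2. The finite system

**Theorem 1.1.** *There is a numerical constant $d_0$ such that, if $\mu d\ge d_0$, then*

$$
E(N,M)=\min\{N,M\}\,E_{\rm ex}\qquad\text{for all } N,M\ge1 .
$$

*If in addition $N+M\ge3$, then $H_{N,M}$ with the centre of mass removed has no eigenvalue at or below this energy.*

For $N+M\geq 3$ the theorem gives $E(N,M)\ge\frac23(N+M-1)E_{\rm ex}$. This is the bilayer analogue of the stability hypothesis in Fefferman's derivation of the atomic gas [5].

The classical counterpart of Theorem 1.1 holds at every distance.

**Theorem 1.2.** *For all $d>0$ and all configurations, $V_d\ge-\min\{N,M\}/d$.*

The bound is sharp, as one sees by taking widely separated pairs with $x_i=y_i$.

### 1.3. The infinite system

Let $E_\Lambda(N)$ be the ground state energy of $H_{N,N}$ in a square $\Lambda$ with Dirichlet boundary conditions. Let $e_-(n)$ and $e_+(n)$ be the lower and upper limits of $E_\Lambda(N)/N$ as $N\to\infty$ with $|\Lambda|=N/n$.

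**Theorem 1.3.** *Let $\mu d\ge d_0$. Then $e_-(n)>E_{\rm ex}$ for every density $n>0$, and*

$$
e_\pm(n)=E_{\rm ex}+\frac{2\pi n}{(m_1+m_2)\,|\ln (nd^2)|}\,\big(1+o(1)\big)\qquad\text{as } n\to0 .
$$

The first statement excludes a self-bound liquid or crystal. The second is Schick's formula [16] for bosons of mass $m_1+m_2$.

Some restriction on $d$ is necessary. For equal masses the numerical thresholds are $\mu d\approx0.4$ for the biexciton and $\mu d\approx7.7$ for the trion [20]. We have not computed $d_0$, and our proof would give a far larger value. We make no claim about embedded eigenvalues or about condensation.

### 1.4. The structure of the paper

Section 2 contains the electrostatic identity behind Theorem 1.2. In Section 3 we single out the isolated electron–hole pairs, control their polarization by means of this identity, and prove Theorem 1.1. Section 4 treats the infinite system. Some elementary integrals are computed in the Appendix.

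## 2. Preliminaries

### 2.1. Scaling

From now on lengths are measured in units of $d$. Put

$$
h=(2\mu d)^{-1/2},\qquad \alpha=\mu/m_1,\qquad\beta=\mu/m_2,\qquad w(r)=(1+r^2)^{-1/2}.
$$

Then $\alpha+\beta=1$, and $dH_{N,M}+M$ is unitarily equivalent to

$$
\mathcal H=-h^2\Big(\alpha\sum_i\Delta_{x_i}+\beta\sum_j\Delta_{y_j}\Big)+F,\qquad F=V_1+M .
$$

For a pair $a=(i,j)$ we use the coordinates $\xi_a=x_i-y_j$ and $Z_a=\beta x_i+\alpha y_j$. In these coordinates

$$
x_i=Z_a+\alpha\xi_a,\qquad y_j=Z_a-\beta\xi_a,\qquad \alpha\Delta_{x_i}+\beta\Delta_{y_j}=\Delta_{\xi_a}+\alpha\beta\Delta_{Z_a}.
$$

A single exciton is therefore described by $\mathfrak h=-h^2\Delta+1-w$ in $L^2(\mathbb R^2)$. Its lowest eigenvalue is $e_h=dE_{\rm ex}+1$. The normalized ground state $\varphi$ is positive and radial, and decays exponentially.

The potential $1-w$ is smooth and tends to $1$ at infinity. Its only zero is at the origin, where the Hessian is the identity. By the harmonic approximation [17, Theorem 1.1], the two lowest eigenvalues of $\mathfrak h$ are $\sqrt2h+o(h)$ and $2\sqrt2h+o(h)$. Hence, for small $h$,

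$$
e_h\lesssim h,\qquad \mathfrak h-e_h\ge ch\quad\text{on }\varphi^\perp. \tag{2.1}
$$

### 2.2. An electrostatic identity

We decompose the Coulomb potential into discs, following Fefferman and de la Llave [6]; see also [8]. As in those papers, we use that particle numbers are integers. The new feature is that holes are counted in a smaller disc than electrons.

Let $t=\pi/4$. For $z\in\mathbb R^2$ and $\lambda>0$ define

$$
A=\{x:|x-z|^2<\lambda\},\qquad B=\{y:|y-z|^2+t^2<\lambda\},\qquad d\nu=\tfrac3{16}\lambda^{-5/2}\,d\lambda\,dz .
$$

Set

$$
K(r)=\int_r^\infty\frac{u^2\,du}{(u^2+t^2)^2},\qquad G(r)=\frac1{2t}\arctan\frac{2t}r,\qquad s=K-w,\qquad g=\frac1r-G .
$$

Lemma A.1 shows that

$$
\begin{aligned}
&\nu\{x,x'\in A\}=|x-x'|^{-1},&&\nu\{y,y'\in B\}=G(y-y'),\\
&\nu\{x\in A,\ y\in B\}=K(x-y),&&\nu\{y\in B\}=1,
\end{aligned}\tag{2.2}
$$

and that

$$
1-K(r)\le\min\{1,r^3\},\qquad g(r)\gtrsim(1+r)^{-3},\qquad s\ge0,\qquad s(r)\gtrsim r^{-3}\ \text{ for } r\ge\tfrac12 .\tag{2.3}
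$$

**Proposition 2.1.** *For every configuration with $F<\infty$,*

$$
F=Q+\sum_{j<j'}g(y_j-y_{j'})+\sum_{i,j}s(x_i-y_j),\tag{2.4}
$$

*where*

$$
Q\gtrsim\#\{j:\min_i|x_i-y_j|\ge2\}+\#\{i<i':|x_i-x_{i'}|\le1\}.\tag{2.5}
$$

*Proof.* Let $n_A$ be the number of electrons in $A$, let $n_B$ be the number of holes in $B$, and put $\sigma=n_A-n_B$. Since $\sigma$ is an integer,

$$
0\le\frac{\sigma(\sigma-1)}2=\binom{n_A}2+\binom{n_B}2-n_An_B+n_B .
$$

Define $Q=\frac12\int\sigma(\sigma-1)\,d\nu$. Then (2.4) follows from (2.2).

For $\lambda\le t^2$ the disc $B$ is empty, so the integrand equals $\binom{n_A}2$. Since $2t>1$, we have $\nu\{\lambda\le t^2,\ x,x'\in A\}\ge c$ whenever $|x-x'|\le1$. This gives the second term in (2.5).

Now let $t^2<\lambda<1$, and suppose that $B$ contains a hole whose distance from every electron is at least $2$. Then $n_A=0$, so the integrand equals $n_B(n_B+1)/2\ge n_B$. Since $t<1$, we have $\nu\{\lambda<1,\ y\in B\}>0$. This gives the first term. ∎

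*Proof of Theorem 1.2.* All terms in (2.4) are non-negative, so $V_1\ge-M$. Exchanging the two species gives $V_1\ge-N$, and the claim follows by scaling. ∎

## 3. Proofs for the finite system

We assume $N+M\ge3$ throughout Sections 3.1 and 3.2.

### 3.1. Auxiliary results

The first lemma bounds the Stark shift of an exciton uniformly in $h$. Its proof splits a state into its ground state component and a remainder controlled by the gap. This standard device is used at strong coupling in [3], for example.

**Lemma 3.1.** *There are numerical constants $h_0,\varepsilon_0,\Gamma>0$ with the following property. Let $h\le h_0$, $\ell\ge1$, $\mathcal E\in\mathbb R^2$ and $b\ge0$, with $|\mathcal E|\ell\le\varepsilon_0$ and $b\ell^2\le\varepsilon_0$. Then*

$$
\mathfrak h+\mathcal E\cdot\xi-b|\xi|^2\ \ge\ e_h-\Gamma|\mathcal E|^2-\Gamma hb
$$

*as a form on $H^1$ functions supported in $\{|\xi|\le\ell\}$.*

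*Proof.* For bounded Lipschitz $\chi$ the eigenvalue equation gives

$$
\int(1-w-e_h)\chi^2\varphi^2\le h^2\int|\nabla\chi|^2\varphi^2 .
$$

For small $h$ we have $1-w-e_h\ge\frac14$ on $\{|\xi|\ge1\}$. Taking $\chi=\min\{|\xi|,R\}$ and letting $R\to\infty$, we get $\int_{|\xi|\ge1}|\xi|^2\varphi^2\le4(h^2+e_h)$. Since also $\min\{1,|\xi|^2\}\lesssim1-w$, it follows that $\|\xi\varphi\|^2\lesssim h$.

Let $f$ be normalized and supported in $\{|\xi|\le\ell\}$. Write $f=\gamma\varphi+f_1$ with $f_1\perp\varphi$, and put

$$
D=\langle f,(\mathfrak h-e_h)f\rangle=\langle f_1,(\mathfrak h-e_h)f_1\rangle .
$$

By (2.1),

$$
\|f_1\|^2\lesssim D/h,\qquad \int\min\{1,|\xi|^2\}|f_1|^2\lesssim D+e_h\|f_1\|^2\lesssim D .
$$

The function $m(\xi)=\xi\,\mathbf 1_{|\xi|\le\ell}$ is odd, so $\langle\varphi,m\varphi\rangle=0$. Moreover $|m|\le\ell\min\{1,|\xi|\}$ and $\|f_1\|\le1$. Consequently

$$
\langle f,|\xi|^2f\rangle=\|mf\|^2\lesssim h+\ell^2D,
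$$

$$
|\langle f,\xi f\rangle|\le2\|\xi\varphi\|\,\|f_1\|+\int_{|\xi|\le1}|\xi||f_1|^2+\ell\int_{|\xi|>1}|f_1|^2\lesssim\sqrt D+\ell D .
$$

The expectation of $\mathfrak h-e_h+\mathcal E\cdot\xi-b|\xi|^2$ is therefore at least $(1-C\varepsilon_0)D-C|\mathcal E|\sqrt D-Chb$. Choose $\varepsilon_0$ with $C\varepsilon_0\le\frac12$ and minimize over $D\ge0$. ∎

Next we construct a partition of unity. Let $L\ge60$ be a parameter to be fixed later. The constants $c,C$ will not depend on it. For a pair $a=(i,j)$ put

$$
\rho_a=\sum_{z\notin a}|Z_a-z|^{-3},\qquad u_a=L(1+|\xi_a|)\rho_a^{1/3},
$$

where $z$ runs over the positions of all particles other than $x_i$ and $y_j$. We call $a$ *isolated* if $u_a<2$. In that case

$$
1+|\xi_a|<\frac2L\,|Z_a-z|\qquad\text{for all } z\notin a.\tag{3.1}
$$

Two isolated pairs $a\ne a'$ cannot share a particle. If they did, (3.1) would give $1+|\xi_a|<\frac2L(|\xi_a|+|\xi_{a'}|)$, together with the same inequality for $a'$. Adding the two gives a contradiction.

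Let $\vartheta_a=0$ for $u_a\le1$, let $\vartheta_a=\frac\pi2(u_a-1)^2$ for $1\le u_a\le2$, and let $\vartheta_a=\frac\pi2$ for $u_a\ge2$. For each set $P$ of pairs define

$$
J_P=\prod_{a\in P}\cos\vartheta_a\prod_{a\notin P}\sin\vartheta_a,\qquad U_P=\sum_{a\in P}\rho_a+M-|P| .
$$

Wherever $J_P\ne0$, all pairs in $P$ are isolated and $u_a>1$ for all $a\notin P$. Thus only sets $P$ of disjoint pairs occur.

Because $\vartheta_a$ vanishes quadratically at $u_a=1$, most of the localization error can be charged to the side where $a\notin P$. The idea of distributing this error unevenly goes back to Vugalter and Zhislin [19].

**Lemma 3.2.** *The functions $J_P$ are Lipschitz, and $\sum_PJ_P^2=1$. For $h\le1$,*

$$
h^2\sum_P|\nabla J_P|^2\lesssim L^2h\sum_PJ_P^2\,U_P .
$$

*Proof.* The product structure gives

$$
\sum_PJ_P^2=1,\qquad\sum_P|\nabla J_P|^2=\sum_a|\nabla\vartheta_a|^2,\qquad\sin^2\vartheta_a=\sum_{P\not\ni a}J_P^2 .
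$$

The gradient with respect to all variables satisfies $|\nabla\rho_a|\lesssim\sum_{z\notin a}|Z_a-z|^{-4}\le\rho_a^{4/3}$. On $\{u_a<2\}$ we thus have $|\nabla u_a|\lesssim L\rho_a^{1/3}$, and also $\rho_a<1$. This proves the Lipschitz property. On $\{1<u_a<2\}$ it gives

$$
h^2|\nabla\vartheta_a|^2\lesssim L^2h^2(u_a-1)^2\rho_a^{2/3}\le L^2h\big((u_a-1)^4+h^2\rho_a^{4/3}\big)\le L^2h\big(\sin^2\vartheta_a+\rho_a\big).
$$

Elsewhere $\nabla\vartheta_a=0$ almost everywhere.

Isolated pairs are disjoint. Hence, wherever $J_P\ne0$, at most $M-|P|$ of them lie outside $P$. It follows that the sums of $\sin^2\vartheta_a$ and of $\rho_a$ over the isolated pairs are both bounded by $\sum_PJ_P^2U_P$. ∎

We now fix $P$, the centres $Z_a$ with $a\in P$, and the positions of the particles that belong to no pair of $P$. We call these particles *unpaired*. The remaining variables $\xi=(\xi_a)_{a\in P}$ form a *fibre*. We consider only fibres on which $J_P$ does not vanish identically, and we discard the null set where two unpaired particles coincide.

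For $a\in P$ let $\delta_a$ be the value of $\rho_a^{-1/3}$ at $\xi=0$. Put

$$
\Omega=\{\xi:|\xi_a|\le\delta_a/10\text{ for all }a\in P\},\qquad W(\xi)=F(\xi)-\sum_{a\in P}\big(1-w(\xi_a)\big).
$$

**Lemma 3.3.**

(a) *If $J_P(\xi)\ne0$, then $1+|\xi_a|<3\delta_a/L$ and $\rho_a\le2\delta_a^{-3}$ for all $a\in P$. In particular $\xi\in\Omega$ and $\delta_a>L/3$.*

(b) *On $\Omega$, the distance between two particles that do not form a pair of $P$ lies between $0.8$ and $1.2$ times its value at $\xi=0$.*

(c) *There are vectors $\mathcal E_a\in\mathbb R^2$ and a numerical constant $C_1$ such that, on $\Omega$,*

$$
\Big|W(\xi)-W(0)-\sum_{a\in P}\mathcal E_a\cdot\xi_a\Big|\le C_1\sum_{a\in P}\delta_a^{-3}|\xi_a|^2 .
$$

*Proof.* (a) Let $a\neq a'$ be in $P$. By (3.1), $|\xi_{a'}|<\frac2L(|Z_a-Z_{a'}|+|\xi_a|)$, and the same holds with $a$ and $a'$ exchanged. Hence $|\xi_a|$ and $|\xi_{a'}|$ are both at most $|Z_a-Z_{a'}|/10$. Each distance in the definition of $\rho_a$ therefore lies between $0.9$ and $1.1$ times its value at $\xi=0$. This gives $0.9\,\delta_a\le\rho_a^{-1/3}\le1.1\,\delta_a$, and the claim follows from $u_a<2$.

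(b) At $\xi=0$ every particle outside $a$ is at distance at least $\delta_a$ from $Z_a$. On $\Omega$ the particles of $a$ move by at most $\delta_a/10$.

(c) Up to a constant, $W$ is the sum of the interactions between particles that do not form a pair of $P$. The Hessians of $1/r$ and of $w$ are $O(r^{-3})$. We take $\mathcal E_a=\nabla_{\xi_a}W(0)$ and apply Taylor's formula to each interaction, using (b). ∎

**Lemma 3.4.** *There is a numerical constant $c_1>0$ such that, for all $\eta\in\Omega$,*

$$
W(\eta)+\sum_{a\in P}\big(1-K(\eta_a)\big)\ \ge\ c_1\sum_{a\in P}\delta_a^{-3}+c_1L^{-3}(M-|P|).
$$

*Proof.* The left side equals $F(\eta)-\sum_{a\in P}s(\eta_a)$. By (2.4) this is $Q+\sum_jS_j$, where

$$
S_j=\frac12\sum_{j'\ne j}g(y_j-y_{j'})+\sum_{i:\,(i,j)\notin P}s(x_i-y_j)\ \ge0 .
$$

If the hole $j$ belongs to $a\in P$, then $S_j\gtrsim\delta_a^{-3}$ by (2.3) and Lemma 3.3(b).

Let $j$ be an unpaired hole. Call another particle a *neighbour* of $j$ if it is within distance $10$ of $y_j$. Throughout $\Omega$, paired particles are at distance more than $0.8L/3>10$ from $y_j$. So the neighbours are unpaired, and their positions do not depend on $\eta$. We assign $j$ to the first of the following cases that applies.

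1. Every electron is at distance at least $2$ from $y_j$. Then $j$ is counted in the first term of (2.5).

2. Some neighbour is a hole. Then $S_j\ge c$.

3. At least two neighbours are electrons. If one of them is at distance at least $\frac12$ from $y_j$, then $S_j\ge c$. Otherwise two electrons lie within distance $\frac12$ of $y_j$, and they are counted in the second term of (2.5). No other hole can use the same two electrons, since it would be a neighbour of $j$.

4. The only neighbour is an electron $x_i$, and $|x_i-y_j|<2$. The pair $a=(i,j)$ is not in $P$. At a point of the fibre where $J_P\ne0$ we therefore have $u_a>1$, and so $\rho_a>(3L)^{-3}$. Since $|Z_a-z|\ge0.8\,|y_j-z|$ for $z\notin a$, we obtain $\sum_{z\notin a}|y_j-z|^{-3}\gtrsim L^{-3}$ at that point. By Lemma 3.3(b) the same bound holds at $\eta$. Then (2.3) gives $S_j\gtrsim L^{-3}$.

Summing over all holes proves the claim. ∎

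### 3.2. The main lower bound

The fields $\mathcal E_a$ are generated by arbitrarily many charges, and we never estimate them directly. Instead we apply Lemma 3.4 to an auxiliary configuration in which each pair is displaced along the force acting on it. Since $1-K$ vanishes to third order at the origin, the resulting gain exceeds the quadratic Stark shift.

**Proposition 3.5.** *There are numerical constants $L$, $h_1$ and $c_*>0$ such that, for $h\le h_1$ and all $\psi\in H^1$,*

$$
\langle\psi,(\mathcal H-Me_h)\psi\rangle\ge\sum_P\Big(h^2\alpha\beta\sum_{a\in P}\|\nabla_{Z_a}\psi_P\|^2+c_*\langle\psi_P,U_P\psi_P\rangle\Big),\tag{3.2}
$$

*where $\psi_P=J_P\psi$.*

*Proof.* Fix $P$ and a fibre. Let $\xi,\eta\in\Omega$. We apply Lemma 3.3(c) at both points, and then Lemma 3.4 and (2.3). This yields

$$
F(\xi)\ge c_1L^{-3}(M-|P|)+\sum_{a\in P}\big(R_a(\xi_a)+c_1\delta_a^{-3}\big),\tag{3.3}
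$$

where

$$
R_a(\xi_a)=1-w(\xi_a)+\mathcal E_a\cdot(\xi_a-\eta_a)-\min\{1,|\eta_a|^3\}-C_1\delta_a^{-3}\big(|\xi_a|^2+|\eta_a|^2\big).
$$

We claim that for $L$ large and $h$ small one can choose $\eta_a$, depending only on the fibre, so that

$$
-h^2\Delta_{\xi_a}+R_a\ \ge\ e_h-\tfrac12c_1\delta_a^{-3}\tag{3.4}
$$

on functions supported in $\{|\xi_a|\le\ell\}$, where $\ell=3\delta_a/L>1$. We drop the index $a$ and recall that $\delta>L/3$.

*Strong field: $|\mathcal E|\delta>100$.* Take $\eta=-\frac{\delta}{10}\,\mathcal E/|\mathcal E|$. For $|\xi|\le\ell$ and $L$ large,

$$
R\ge|\mathcal E|\delta\Big(\frac1{10}-\frac3L\Big)-1-\frac{C_1}{50\,\delta}\ge3>e_h .
$$

*Weak field: $|\mathcal E|\delta\le100$.* Take $\eta=-2\Gamma\mathcal E$. Now $|\mathcal E|\le300/L$, so for $L$ large we have

$$
|\eta|\le\delta/10,\qquad -\mathcal E\cdot\eta-|\eta|^3\ge\Gamma|\mathcal E|^2,\qquad C_1|\eta|^2\le c_1/4 .
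$$

Put $b=C_1\delta^{-3}$. Then $|\mathcal E|\ell\le300/L$ and $b\ell^2=9C_1/(L^2\delta)$, so Lemma 3.1 applies for $L$ large. It gives

$$
-h^2\Delta+R\ge e_h-\big(\Gamma C_1h+c_1/4\big)\delta^{-3},
$$

and (3.4) follows for small $h$.

All conditions imposed on $L$ involve only $\Gamma,\varepsilon_0,c_1$ and $C_1$. We fix such an $L$ and set $c_*=c_1L^{-3}/4$. We take $h$ so small that also $e_h\le2c_*$.

By Lemma 3.3(a), the restriction of $\psi_P$ to the fibre is supported where $|\xi_a|\le3\delta_a/L$ and $\rho_a\le2\delta_a^{-3}$. So (3.4) can be applied in each variable $\xi_a$. Combining this with (3.3) and integrating over the fibres, we obtain

$$
h^2\sum_{a\in P}\|\nabla_{\xi_a}\psi_P\|^2+\langle\psi_P,(F-Me_h)\psi_P\rangle\ge2c_*\langle\psi_P,U_P\psi_P\rangle .\tag{3.5}
$$

Finally, since $\alpha,\beta\le1$, the IMS localization formula [4, Section 3.1] and Lemma 3.2 give

$$
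\langle\psi,\mathcal H\psi\rangle\ge\sum_P\Big(\langle\psi_P,\mathcal H\psi_P\rangle-CL^2h\,\langle\psi_P,U_P\psi_P\rangle\Big).
$$

We drop the kinetic energy of the unpaired particles and insert (3.5). Then (3.2) follows as soon as $CL^2h\le c_*$. ∎

### 3.3. Proof of Theorem 1.1

Put $d_0=1/(2h_1^2)$. By the symmetry between the two species we may assume $N\ge M$. The case $N=M=1$ is the definition of $E_{\rm ex}$, so let $N+M\ge3$. Proposition 3.5 gives

$$
\mathcal H-Me_h\ge c_*U,\qquad U=\sum_PJ_P^2\,U_P .\tag{3.6}
$$

In particular $E(N,M)\ge ME_{\rm ex}$.

For the converse, take $M$ compactly supported pair states with energy close to $E_{\rm ex}$, and $N-M$ compactly supported electron states with small kinetic energy. Translate them far apart. Their mutual interactions then tend to zero. Antisymmetrization does not change the energy, because the resulting terms have disjoint supports. Hence $E(N,M)\le ME_{\rm ex}$.

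The function $U$ is bounded, translation invariant and strictly positive. Test (3.6) on the product of an internal wave function and a centre-of-mass function whose kinetic energy tends to zero. This shows that (3.6) also holds with the centre of mass removed. That operator therefore has no eigenvalue at or below the threshold. ∎

## 4. Proofs for the infinite system

We use the theorem of Lieb and Yngvason [11, Theorem 3.3 and the first remark after it] in the following form. Let $v\ge0$ be a radial potential on $\mathbb R^2$ with a hard core, such that $\int_R^\infty v(r)\,r\,dr<\infty$ for some $R$. Let $\epsilon_v(n)$ be the ground state energy per particle, in the thermodynamic limit at density $n$, of bosons with Hamiltonian $-\kappa\sum\Delta_a+\sum_{a<a'}v(Z_a-Z_{a'})$. Then, for both Dirichlet and Neumann conditions,

$$
\epsilon_v(n)=\frac{4\pi\kappa n}{|\ln n|}\big(1+o(1)\big)\qquad\text{as }n\to0.\tag{4.1}
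$$

We take $\kappa=h^2\alpha\beta$, so that $\kappa d=1/(2(m_1+m_2))$. We keep the units of Section 2.1, in which $n$ stands for $nd^2$. Let $\mathcal D(N)$ be the Dirichlet ground state energy of $\mathcal H-Ne_h$ in $\Lambda$, with $M=N$. Theorem 1.3 states that $\liminf\mathcal D(N)/N$ is positive, and that the lower and upper limits of $\mathcal D(N)/N$ both have the asymptotics (4.1).

### 4.1. Proof of Theorem 1.3: lower bound

Let $v_0$ be the hard core of diameter $1$, and let $\mathcal B(p)$ be the Neumann ground state energy of $p$ bosons in $\Lambda$ with this interaction. It is non-decreasing in $p$. It also equals the infimum of the energy without any symmetry constraint [9, Chapter 3].

Let $\psi$ satisfy Dirichlet conditions on $\Lambda$. On the support of $\psi_P$ the centres $Z_a$, $a\in P$, lie in $\Lambda$ by convexity. Their mutual distances exceed $1$ by Lemma 3.3(a). Since $U_P\ge N-|P|$, inequality (3.2) implies

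$$
\mathcal D(N)\ge\min_{0\le p\le N}\big(\mathcal B(p)+c_*(N-p)\big)\ge\min\big\{c_*\theta N,\ \mathcal B(\lceil(1-\theta)N\rceil)\big\}
$$

for every $\theta\in(0,1)$. Therefore

$$
\liminf_{N\to\infty}\frac{\mathcal D(N)}N\ge\min\big\{c_*\theta,\ (1-\theta)\,\epsilon_{v_0}((1-\theta)n)\big\}.
$$

For a given $n>0$ we take $\theta$ close to $1$. The right side is then positive by (4.1), which proves the first statement. To obtain the asymptotic lower bound, we let $n\to0$ at fixed $\theta$, and then let $\theta\to0$.

### 4.2. Proof of Theorem 1.3: upper bound

Constants in this subsection may depend on $h$. Let $n$ be small and put $R=|\ln n|^2$. Cutting off $\varphi$ gives a normalized function $\varphi_R$ supported in $\{|\xi|\le R\}$, with

$$
\langle\varphi_R,\mathfrak h\varphi_R\rangle\le e_h+Ce^{-cR},\qquad\int|\xi|\,\varphi_R^2\le C .
$$

Let $\Lambda'$ be the square $\Lambda$ with a boundary layer of width $R$ removed. Let $\Phi\in H^1_0(\Lambda'^N)$ be symmetric and normalized, and suppose that it vanishes whenever two of its arguments are closer than $10R$. Using the pairs $a=(i,i)$, define

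$$
\Psi_0=\Phi(Z_1,\dots,Z_N)\prod_a\varphi_R(\xi_a),\qquad \Psi=\sum_{\pi\in S_N}\operatorname{sgn}(\pi)\,\Psi_0(x_1,\dots,x_N;y_{\pi(1)},\dots,y_{\pi(N)}).
$$

The function $\Psi$ is antisymmetric in the holes. It is also antisymmetric in the electrons, because $\Psi_0$ is invariant under permutations of the pairs. We multiply it by a fixed internal state for each species.

On the support of $\Psi$ every electron has exactly one hole within distance $R$. The terms of the sum therefore have disjoint supports, and $\Psi$ has the same normalized energy as $\Psi_0$.

Consider two pairs with $r=|Z_a-Z_{a'}|\ge10R$. Replacing $w$ by $1/r$ in their interaction causes an error $O(r^{-3})$. What remains is a mixed second difference of the Coulomb potential, which is $O(|\xi_a||\xi_{a'}|r^{-3})$. After integration over the relative coordinates, the interaction is thus at most $Cr^{-3}$.

Let $v_R(r)=\infty$ for $r<10R$ and $v_R(r)=Cr^{-3}$ otherwise. Since $R\geq1$, we have $v_R(r)\le R^{-2}v_1(r/R)$. Minimizing over $\Phi$, rescaling, and applying (4.1) to the fixed potential $v_1$, we find

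$$
\limsup_{N\to\infty}\frac{\mathcal D(N)}N\le R^{-2}\epsilon_{v_1}(R^2n)+Ce^{-cR}=\frac{4\pi\kappa n}{|\ln n|}\big(1+o(1)\big).
$$

This completes the proof. ∎

## Appendix A

**Lemma A.1.** *The relations (2.2) and (2.3) hold.*

*Proof.* Let $p,p'\in\mathbb R^2$ be at distance $r$, and let $\tau,\tau'\in\{0,t\}$. We integrate first over $\lambda$, and then over the component of $z$ orthogonal to $p-p'$, using $\int_{\mathbb R}(a^2+u^2)^{-3/2}du=2a^{-2}$. This gives

$$
\nu\big\{|p-z|^2+\tau^2<\lambda,\ |p'-z|^2+\tau'^2<\lambda\big\}=\frac14\int_{\mathbb R}\frac{d\zeta}{\max\{\zeta^2+\tau^2,\ (\zeta-r)^2+\tau'^2\}} .
$$

For $\tau=\tau'$ we split the integral at $\zeta=r/2$. The result is $1/r$ if $\tau=0$, and $G(r)$ if $\tau=t$. In particular $\nu\{y\in B\}=G(0)=\pi/(4t)=1$.

For $\tau=0$ and $\tau'=t$ we split the integral at $\zeta=(r^2+t^2)/(2r)$ and obtain

$$
\frac12\Big(\frac r{r^2+t^2}+\frac1t\arctan\frac tr\Big).
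$$

This function vanishes at infinity and has derivative $-r^2/(r^2+t^2)^2$, so it equals $K(r)$. This proves (2.2) and shows that $K(0)=1$.

We turn to (2.3), using $\frac35<t^2<\frac58$. First, $K\ge0$ and $1-K(r)\le r^3/(3t^4)\le r^3$.

The function $g$ is positive, because $\arctan u<u$ for $u>0$. It diverges at the origin, and $r^3g(r)\to4t^2/3$ as $r\to\infty$. This gives the bound on $g$.

Finally, $s(0)=0$ and $s(r)\to0$ as $r\to\infty$. For $r>0$ the derivative

$$
s'(r)=\frac r{(1+r^2)^{3/2}}-\frac{r^2}{(r^2+t^2)^2}
$$

has the same sign as

$$
(r^2+t^2)^4-r^2(1+r^2)^3=t^8+(4t^6-1)r^2+(6t^4-3)r^4+(4t^2-3)r^6 .
$$

The last three coefficients are negative. So $s$ first increases and then decreases, and hence $s>0$ on $(0,\infty)$. Since $r^3s(r)\to\frac12-\frac23t^2>0$ as $r\to\infty$, the last bound in (2.3) follows. ∎

## References

[1] V. S. Babichenko, I. Ya. Polishchuk: Many-body correlation effects in the spatially separated electron and hole layers in the coupled quantum wells. arXiv:1211.7032.

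[2] I. V. Bondarev, M. R. Vladimirova: Complexes of dipolar excitons in layered quasi-two-dimensional nanostructures. arXiv:1712.10312.

[3] H. Cornean, H. Kovařík, T. G. Pedersen: Impurity-bound excitons in one and two dimensions. arXiv:1807.01523.

[4] H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon: *Schrödinger Operators*. Springer, 1987.

[5] C. Fefferman: The atomic and molecular nature of matter. *Rev. Mat. Iberoamericana* **1** (1985) 1–44.

[6] C. Fefferman, R. de la Llave: Relativistic stability of matter I. *Rev. Mat. Iberoamericana* **2** (1986) 119–213.

[7] R. L. Frank, E. H. Lieb, R. Seiringer, L. E. Thomas: Stability and absence of binding for multi-polaron systems. *Publ. Math. IHÉS* **113** (2011) 39–67.

[8] C. Hainzl, R. Seiringer: General decomposition of radial functions on $\mathbb R^n$ and applications to $N$-body quantum systems. *Lett. Math. Phys.* **61** (2002) 75–84.

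[9] E. H. Lieb, R. Seiringer: *The Stability of Matter in Quantum Mechanics*. Cambridge University Press, 2010.

[10] L. V. Keldysh, A. N. Kozlov: Collective properties of excitons in semiconductors. *Sov. Phys. JETP* **27** (1968) 521.

[11] E. H. Lieb, J. Yngvason: The ground state energy of a dilute two-dimensional Bose gas. *J. Stat. Phys.* **103** (2001) 509–526; arXiv:math-ph/0002014.

[12] Yu. E. Lozovik, O. L. Berman: Phase transitions in a system of spatially separated electrons and holes. *JETP* **84** (1997) 1027.

[13] Yu. E. Lozovik, V. I. Yudson: A new mechanism for superconductivity: pairing between spatially separated electrons and holes. *Sov. Phys. JETP* **44** (1976) 389.

[14] A. D. Meyertholen, M. M. Fogler: Biexcitons in two-dimensional systems with spatially separated electrons and holes. *Phys. Rev. B* **78** (2008) 235307.

[15] L. Onsager: Electrostatic interaction of molecules. *J. Phys. Chem.* **43** (1939) 189–196.

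[16] M. Schick: Two-dimensional system of hard-core bosons. *Phys. Rev. A* **3** (1971) 1067.

[17] B. Simon: Semiclassical analysis of low lying eigenvalues I. *Ann. Inst. H. Poincaré A* **38** (1983) 295–308.

[18] Universal indirect few-exciton bound states. Preprint, arXiv:2612.28328.

[19] S. A. Vugalter, G. M. Zhislin: Finiteness of a discrete spectrum of many-particle Hamiltonians in symmetry spaces. *Theoret. and Math. Phys.* **32** (1977) 602–614.

[20] O. Witham, R. J. Hunt, N. D. Drummond: Stability of trions in coupled quantum wells modelled by two-dimensional bilayers. arXiv:1707.09427.
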